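# Universality classes of the Becker–Döring equations with noisy power-law rates: exact front laws and continuously varying exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of the constant-monomer Becker–Döring equations when rates proportional to $r^p$, $p<1$, are perturbed by small frozen noise. Wattis and Coveney argued formally that there are seven universality classes, and that balanced growing rates keep their noiseless similarity solution. We prove that the latter holds exactly when $p>1/2$. For $0<p<1/2$, arbitrarily weak centred noise changes the dynamic exponent from $2-p$ to $3p+(1-2p)/\kappa$, where $\kappa$ is the normalised difference of the two noise variances. We find the limiting profile, with all constants. Equal variances give an infinite hierarchy of logarithmic classes. The front is also located in the other eight cases, and the proposed seventh class is shown to split.

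**PACS:** 64.60.Ht, 82.20.-w, 05.40.Fb

**Keywords:** nucleation, quenched disorder, universality, first-passage times

## 1 Introduction

This paper asks how much of the kinetics of the Becker–Döring equations survives small frozen errors in the rate coefficients. Wattis and Coveney [1] posed this question for the nine power-law cases identified in [2]. They passed to a continuum limit and replaced the noisy coefficients by their averages. They concluded that the six cases with $p\ge0$ keep their noiseless kinetics at leading order, and that the three with $p<0$ merge into a seventh, diffusive class.

We give a rigorous classification for $p<1$, without averaging over the noise. It confirms [1] when $p\ge0$ and either aggregation or fragmentation dominates. Elsewhere it changes the picture.

The main result concerns Case V of [1], in which $a_r=r^p+\delta_r$ and $b_{r+1}=r^p+\varepsilon_{r+1}$ with centred noise. Let $\sigma_\delta^2,\sigma_\varepsilon^2$ be the two variances. Let $m\le\infty$ be the first order at which the moments of $\delta$ and $\varepsilon$ differ, and put

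$$\kappa=\frac{|\sigma_\delta^2-\sigma_\varepsilon^2|}{\sigma_\delta^2+\sigma_\varepsilon^2}.\tag{1.1}$$

The single class of [1] then divides as follows.

| Parameters | Scale of the front | Profile |
|---|---|---|
| $\frac12<p<1$ | $t^{1/(2-p)}$ | noiseless similarity solution |
| $p=\frac12$ | $t^{2/3}$ | random |
| $p<\frac12$, $0<\kappa<1$ | $t^{1/z}$, $z=3p+\frac{1-2p}{\kappa}$ | random staircase |
| $p<\frac12$, $\kappa=1$ | $(t/\log t)^{1/(1+p)}$ | step |
| $\kappa=0$, $p<\frac1{2m-2}$ | $(\log t/\log\log t)^{1/((m-2)p)}$ | step |
| $\kappa=0$, $\frac1{2m-2}\le p<\frac12$ | $(\log t)^{2/(1-2p)}$ | step at a random position |

The problem is related to random walks in random environments. For identically distributed disorder, Kesten, Kozlov and Spitzer [3] found anomalous power laws and Sinai [4] found the scale $(\log t)^2$. The description of passage times by a Poisson process of traps is due to [5–7]. Diffusion in a drifted Brownian potential was solved in [8–10].

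The closest work on inhomogeneous disorder is by Menshikov and Wade [11, 12]. They classified recurrence for randomly perturbed simple random walk and remarked on a hierarchy of thresholds set by the odd moments of the perturbation. For symmetric perturbations they obtained the scale $(\log t)^{2/(1-2p)}$ up to iterated logarithms, leaving the polynomial regimes open. Gallesco, Popov and Schütz [13] found the exact $\log t/\log\log t$ law for decaying drift with non-decaying disorder. The threshold $1/2$ for decaying disorder also appears in quantum Ising chains [14].

To our knowledge the regime of Theorem 3, where drift and disorder decay together and give a continuum of polynomial exponents, has not been treated before. Nor has the marginal limit in Theorem 2. Theorem 4 extends the methods of [4, 13] to decaying disorder. Theorems 1 and 5 use standard arguments and complete the classification.

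Section 2 develops the general tools, Section 3 treats the cases in turn, and Section 4 compares the outcome with the renormalisation scheme of [1].

### 1.1 The cluster equations and their front

We hold the monomer concentration at $c_1=1$ and solve

$$\dot c_r=J_{r-1}-J_r,\qquad J_r=a_rc_r-b_{r+1}c_{r+1},\qquad c_r(0)=0\qquad(r\ge2).\tag{1.2}$$

The solution is understood as the limit of the systems truncated by $c_N=0$. Define

$$Q_1=1,\qquad Q_{r+1}=\frac{a_rQ_r}{b_{r+1}},\qquad R_k=\frac1{a_kQ_k},\qquad \rho_r=\sum_{k\ge r}R_k .$$

Put $h_r=1$ if $\rho_1=\infty$, and $h_r=\rho_r/\rho_1$ otherwise. Then $c_r(t)$ increases to $Q_rh_r$ (Section 2.3). This is the equilibrium in the first case and the steady state with flux $1/\rho_1$ in the second.

As in [1], we study the profile

$$\psi_r(t)=\frac{c_r(t)}{Q_rh_r}.$$

We say that the front is *sharp at* $r_*(t)$ if, as $t\to\infty$, $\psi_{\lfloor\xi r_*(t)\rfloor}(t)$ tends to $1$ for $0<\xi<1$ and to $0$ for $\xi>1$.

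## 2 General analysis of noisy Becker–Döring systems

### 2.1 The rate perturbations

The rates are $a_r=ar^p+\delta_r$ and $b_{r+1}=br^p+\varepsilon_{r+1}$. The choices $(a,b)=(0,1),(1,1),(1,0)$ give Cases I–III when $p=0$, Cases IV–VI when $0<p<1$, and Cases VII–IX when $p<0$.

The perturbations are mutually independent copies of two variables $\delta,\varepsilon$, not both constant, with $|\delta|,|\varepsilon|\le\nu<1/3$. Following [1], a perturbation has mean zero if the rate it perturbs is at least $1$ at all sizes. Otherwise it is positive, and we assume it bounded away from zero. In Cases VII–IX, $\mathbb E\delta=\mathbb E\varepsilon$.

The symbols $\mathbb P,\mathbb E$ refer to the noise. In almost sure bounds the constant $C$ may depend on the realisation.

### 2.2 Effect of noise on the partition function

The free energy $V_r=-\log Q_r$ is the sum over $k<r$ of the independent variables $\eta_k=\log(b_{k+1}/a_k)$. In Cases II, V and VII–IX, expanding the logarithm gives

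$$\mathbb E\eta_k\sim gk^{-\alpha},\qquad \Delta_k:=\operatorname{Var}\eta_k\sim\sigma^2k^{-2\beta},\qquad|\eta_k-\mathbb E\eta_k|\le Ck^{-\beta},\tag{2.1}$$

with $\beta=\max(p,0)$. We write $\alpha=\infty$ if $\mathbb E\eta_k=0$ for all large $k$. The parameters are as follows.

- In Case V, $\sigma^2=\sigma_\delta^2+\sigma_\varepsilon^2$, $\alpha=mp$ and $g=(-1)^m(\mathbb E\delta^m-\mathbb E\varepsilon^m)/m$. The relative errors in (2.1) are $O(k^{-p})$. When $m=2$ we have $\kappa=2|g|/\sigma^2$.
- In Case II put $\eta^0=\log\frac{1+\varepsilon}{1+\delta}$, and in Cases VII–IX put $\eta^0=\log(\varepsilon/\delta)$. Then $\sigma^2=\operatorname{Var}\eta^0$. If $\mathbb E\eta^0\ne0$, then $\alpha=0$ and $g=\mathbb E\eta^0$.
- If $\mathbb E\eta^0=0$, then $\alpha=\infty$ in Case II. In Cases VII–IX, $\alpha=j|p|$ and $g=(-1)^{j-1}(b\,\mathbb E\varepsilon^{-j}-a\,\mathbb E\delta^{-j})/j$, for the least $j\ge1$ making $g\neq0$.

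Let $x_k=\sum_{i<k}\Delta_i$. For $\beta<1/2$ we have $x_k\sim\sigma^2k^{1-2\beta}/(1-2\beta)$.

**Lemma 1.** *Fix $\omega>0$. On an enlarged probability space there is a standard Brownian motion $W$ such that, almost surely, $V_k-\mathbb EV_k-W(x_k)$ converges if $\beta>0$ and is $O(k^\omega)$ if $\beta=0$.*

*Proof.* We use Sakhanenko's theorem [15]. For $q>2$, independent centred variables $X_i$ can be coupled with independent centred Gaussians $Y_i$ of the same variances so that

$$\mathbb E\max_k\Big|\sum_{i\le k}(X_i-Y_i)\Big|^q\le C_q\sum_i\mathbb E|X_i|^q.$$

Apply this independently on each block $[2^j,2^{j+1})$, with $q>1/\omega$. The error on the block exceeds $2^{j(\omega-\beta)}$ with probability $O(2^{j(1-q\omega)})$, which is summable. If $\beta>0$, we may take $\omega<\beta$. Now sum the block errors and interpolate the Gaussian sums by Brownian bridges. ∎

For $\beta<1/2$ the law of the iterated logarithm now selects the final state. If $\alpha\ge\beta+\frac12$, then $\limsup V_k/\sqrt{x_k}=\infty$ and the system tends to equilibrium. If $\alpha<\beta+\frac12$, then almost surely

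$$U_k:=\operatorname{sgn}(g)V_k\sim\frac{|g|\,k^{1-\alpha}}{1-\alpha}.\tag{2.2}$$

The limit is then the equilibrium for $g>0$ and a state of positive flux for $g<0$. When working with $U$, we replace $W$ by $\operatorname{sgn}(g)W$.

### 2.3 The profile as a passage-time distribution

The function $u_r=c_r/Q_r$ satisfies

$$\dot u_r=a_r(u_{r+1}-u_r)+b_r(u_{r-1}-u_r),\qquad u_1=1.$$

This is the backward equation of the chain which jumps up at rate $a_r$ and down at rate $b_r$. So $u_r(t)$ is the probability of reaching $1$ from $r$ by time $t$, and $u_r(\infty)=h_r$. Hence

$$\psi_r(t)=\mathsf P(T_r\le t),$$

where $T_r$ is the passage time from $r$ to $1$, conditioned to be finite. The symbols $\mathsf P,\mathsf E$ refer to the chain in a fixed realisation of the noise.

The conditioned chain has rates $a_rh_{r+1}/h_r$ and $b_rh_{r-1}/h_r$. Its scale function is $y_l=h_l^{-1}\sum_{k<l}R_k$. From $r$ it visits $l$ before $1$ with probability $\min(1,y_r/y_l)$. Given a visit, its total time at $l$ is exponential with mean

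$$G_l=\sum_{k<l}R_kQ_l\quad(\rho_1=\infty),\qquad G_l=(1-h_l)\sum_{k\ge l}R_kQ_l\quad(\rho_1<\infty),\tag{2.3}$$

where $R_kQ_l=e^{V_k-V_l}/a_k$. Therefore, for any $l\ge2$ and $N>r$,

$$\min\Big(1,\frac{y_r}{y_l}\Big)e^{-t/G_l}\;\le\;1-\psi_r(t)\;\le\;\frac{y_r}{y_N}+\frac1t\sum_{i<N}G_i.\tag{2.4}$$

The lower bound counts only the time spent at $l$. The upper bound is Markov's inequality on the event that $N$ is not visited.

### 2.4 A hard-rod expansion

Polynomial time scales need a finer tool. We read the classical power series for a birth–death chain (compare [16]) as the partition function of a gas of rods.

If $\rho_1=\infty$, a *rod* is an interval $[k+\frac12,l]$ with integers $1\le k<l$. If $\rho_1<\infty$, it is an interval $[l,k+\frac12]$ with $2\le l\le k$. In both cases its weight is $w=R_kQ_l$.

For an interval $I$, let $e_j(I)$ be the sum, over sets of $j$ disjoint rods in $I$, of the product of their weights. Put $D_I(s)=\sum_{j\ge0}s^je_j(I)$. Let $X_r$ be the total weight of the rods containing $r+\frac14$. A configuration has at most one such rod, so

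$$D_{(k,r]}D_{(r,N]}\le D_{(k,N]}\le D_{(k,r]}D_{(r,N]}(1+sX_r).\tag{2.5}$$

Separating the first two rods from the others gives $e_j\le e_2e_{j-2}$. Hence

$$(1-s^2e_2)D\le1+se_1\le D.\tag{2.6}$$

Finally, let $\Lambda(r,k)$ be the total weight of the rods whose left end is in $(r,k]$.

**Lemma 2.** *The transform $\Phi_r(s)=\mathsf Ee^{-sT_r}$ satisfies*

$$\frac{\Omega_r}{1+sX_r}\le\Phi_r(s)\,D_{(1,r]}(s)\le\frac1{\Omega_1},$$

*where $\Omega_r=1$ if $\rho_1=\infty$, and $\Omega_r=\rho_r^{-1}\sum_{k\ge r}R_ke^{-s\Lambda(r,k)}$ otherwise.*

*Proof.* The transformed backward equation is equivalent to

$$\phi_r=\phi_{r+1}+R_rf_r,\qquad f_{r-1}=f_r+sQ_r\phi_r.$$

If $\rho_1=\infty$, reflect the chain at $N$. Iteration from $\phi_N=1$, $f_N=0$ gives $\phi_r=D_{(r,N]}$. The transform is $\phi_r/\phi_1$, so we apply (2.5) and let $N\to\infty$.

If $\rho_1<\infty$, kill the chain at $N$. Iteration from $\phi_N=0$, $f_{N-1}=1$ gives

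$$\phi_r(s)=\sum_{r\le k<N}R_kD_{(k,N]}(s).$$

The conditioned transform is $\phi_r(s)/\phi_r(0)$ divided by $\phi_1(s)/\phi_1(0)$. Deleting the rods with left end in $(r,k]$ shows that

$$e^{-s\Lambda(r,k)}D_{(r,N]}\le D_{(k,N]}\le D_{(r,N]}.$$

Use this in the numerator and in the denominator, apply (2.5), and let $N\to\infty$. ∎

### 2.5 A solvable continuum gas

Let $B(x)=W(x)+\kappa x/2$ with $0<\kappa\le1$. Give the rod $[u,v]$ the weight $e^{B(u)-B(v)}du\,dv$. Write $\mathcal D_L(\lambda)=\sum_j\lambda^j\mathcal E_j$ for the partition function on $[0,L]$, and put $\zeta_L=\mathcal E_1$. Let $\mathcal X$ be the weight of the rods containing a given point. The inequalities (2.5) and (2.6) hold for this gas too.

Let $w_{ij}$ be the weight of the rods from the $i$th unit interval to the $j$th. Fix $0<\theta<\kappa$ and put $c=\theta(\kappa-\theta)/2$. Then

$$\mathbb Ew_{ij}^\theta\le Ce^{-c(j-i)},\qquad \mathbb E(w_{ij}w_{i'j'})^\theta\le Ce^{-c(j-i)-c(j'-i')}\quad(j\le i').\tag{2.7}$$

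Indeed, the oscillations of $B$ on the end intervals have all exponential moments. The stretches between the end intervals are independent of these oscillations and of each other, and contribute $e^{-c}$ per unit length. Since $y\mapsto y^\theta$ is subadditive, for $L\ge1$ we obtain

$$\mathbb E\mathcal X^\theta\le C,\qquad\mathbb E\mathcal E_1^\theta\le CL,\qquad\mathbb E\mathcal E_2^\theta\le CL^2.\tag{2.8}$$

The middle bound also holds for the weight of all rods whose left end is in $[0,L]$.

**Lemma 3.** *Let $\lambda\to0$, with $\log L/\log(1/\lambda)$ in a compact subset of $(0,\kappa/2)$. Put $K_\kappa=2^{2\kappa-1}/\Gamma(\kappa)^2$.*

*(i) If $\kappa=1$, then $\mathbb E\log(1+\lambda\zeta_L)\sim2L\lambda\log(1/\lambda)$.*

*(ii) If $\kappa<1$, then for each $\tau>0$,*

$$\mathbb P(\lambda\zeta_L>\tau)\sim K_\kappa L\lambda^\kappa\tau^{-\kappa},\qquad \mathbb E[\lambda\zeta_L;\lambda\zeta_L\le\tau]\le(1+o(1))\frac{K_\kappa L\lambda^\kappa\tau^{1-\kappa}}{1-\kappa}.$$

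*Proof.* We first compute the pressure of the gas by the Riccati method, as in [8]. Summing over the last rod gives

$$\partial_x\mathcal D_x=\lambda e^{-B(x)}\int_0^xe^{B(u)}\mathcal D_u\,du.$$

By Itô's formula, $Y=\partial_x\log\mathcal D_x$ solves

$$dY=\Big(\lambda+\tfrac{1-\kappa}2Y-Y^2\Big)dx-Y\,dW.$$

This diffusion is ergodic on $(0,\infty)$, with invariant density proportional to $y^{-1-\kappa}e^{-2\lambda/y-2y}$. Its stationary mean $\gamma(\lambda)$ is a ratio of two integrals. As $\lambda\to0$, the denominator is asymptotic to $\Gamma(\kappa)(2\lambda)^{-\kappa}$. The numerator is asymptotic to $2^{\kappa-1}\Gamma(1-\kappa)$ if $\kappa<1$, and to $\log(1/\lambda)$ if $\kappa=1$. Thus

$$\gamma(\lambda)\sim K_\kappa\Gamma(\kappa)\Gamma(1-\kappa)\lambda^\kappa\quad(\kappa<1),\qquad\gamma(\lambda)\sim2\lambda\log(1/\lambda)\quad(\kappa=1).$$

Cutting $[0,L]$ into unit intervals and using (2.5) and (2.8) gives $\|\log\mathcal D_L\|_q\le C_qL$ for every $q$, uniformly in $\lambda\le1$. So the ergodic limit $x^{-1}\log\mathcal D_x\to\gamma(\lambda)$ also holds in mean. Now cut $[0,jL]$ into $j$ equal pieces and let $j\to\infty$. This gives

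$$0\le L\gamma(\lambda)-\mathbb E\log\mathcal D_L\le\mathbb E\log(1+\lambda\mathcal X)\le C\lambda^\theta.$$

Next use (2.6) on the event $\lambda^2\mathcal E_2\le\frac12$, and Hölder's inequality on its complement. By (2.8),

$$0\le\mathbb E\log\mathcal D_L-\mathbb E\log(1+\lambda\zeta_L)\le C_qL\,(L^2\lambda^{2\theta})^{1-1/q}.$$

For $\theta$ close to $\kappa$ and $q$ large, both errors are $o(L\lambda^\kappa)$. Hence $\mathbb E\log(1+\lambda\zeta_L)\sim L\gamma(\lambda)$, which proves (i).

For (ii), put $F(\tau)=\mathbb P(\lambda\zeta_L>\tau)/(L\lambda^\kappa)$. Apply the last relation with $s\lambda$ in place of $\lambda$ and integrate by parts. For every $s>0$,

$$\int_0^\infty\frac{F(\tau)\,d\tau}{s^{-1}+\tau}\longrightarrow\int_0^\infty\frac{K_\kappa\tau^{-\kappa}\,d\tau}{s^{-1}+\tau}.$$

The left side is an iterated Laplace transform of $F$. Both $F$ and its Laplace transform are monotone. Two applications of the continuity theorem for Laplace transforms therefore give $\int_0^\tau F\to K_\kappa\tau^{1-\kappa}/(1-\kappa)$ and $F(\tau)\to K_\kappa\tau^{-\kappa}$. The truncated mean is at most $L\lambda^\kappa\int_0^\tau F$. ∎

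## 3 The classes of asymptotic behaviour

### 3.1 Cases I, III, IV and VI

Here one of the two processes dominates at every size, and the noise cannot create traps.

**Theorem 1.** *Almost surely the front is sharp at $vt$ if $p=0$, and at $((1-p)t)^{1/(1-p)}$ if $0<p<1$. In Case I, $v=1/\mathbb E(1+\varepsilon)^{-1}-\mathbb E\delta$; in Case III, $\delta$ and $\varepsilon$ are interchanged. For $p\le\frac12$, as $r\to\infty$ and uniformly in $t$,*

$$\psi_r(t)=\tfrac12\operatorname{erfc}\frac{\mathsf ET_r-t}{\sqrt{2\operatorname{Var}T_r}}+o(1),$$

*where the mean and variance are those of the given realisation.*

*Proof.* Put $\vartheta=\nu/(1-\nu)<\frac12$. In Cases I and IV the ratio of upward to downward rates is at most $\vartheta$. In Cases III and VI we have $R_k/R_{k-1}\le\vartheta$. For the conditioned chain the ratio is then $(\rho_{k+1}/R_k)/(\rho_{k-1}/R_{k-1})\le\vartheta/(1-\vartheta)<1$. In all four cases the total jump rate at $k$ is of order $k^p$.

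Write $T_r$ as the sum of the independent passage times from $k$ to $k-1$. The number of jumps in each has a uniformly exponential tail, so the $k$th time has third moment $O(k^{-3p})$. Its variance is at least that of its first holding time, and so is of order $k^{-2p}$. Thus $\operatorname{Var}T_r=o(r^{2-2p})$, and Lyapunov's central limit theorem applies for $p\le\frac12$.

Since $y_l$ grows geometrically, $\mathsf ET_r=\sum_{l\le r}G_l+O(1)$. By (2.3), $G_l\sim l^{-p}$ if $p>0$. If $p=0$, then $G_l$ differs by $o(1)$ from a stationary ergodic sequence, whose mean is a geometric series with sum $1/v$. Chebyshev's inequality now locates the front. ∎

### 3.2 Case V with $p\ge1/2$

Aggregation and fragmentation balance, and the relative size $r^{-p}$ of the noise decays quickly. This range includes surface-limited growth in three dimensions ($p=2/3$) and in two ($p=1/2$).

**Theorem 2.** *In both parts the system tends to equilibrium.*

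*(a) If $\frac12<p<1$, then almost surely, as $r\to\infty$ and uniformly in $t$,*

$$\psi_r(t)=\Gamma\Big(\tfrac{1-p}{2-p},\tfrac{r^{2-p}}{(2-p)^2t}\Big)\Big/\Gamma\Big(\tfrac{1-p}{2-p}\Big)+o(1).$$

*(b) Let $p=\frac12$ and $\mathcal V(x)=\sigma W(\log x)+\frac12(\sigma_\delta^2-\sigma_\varepsilon^2)\log x$, with $W$ a two-sided Brownian motion. The random distribution function $\tau\mapsto\psi_r(\tau r^{3/2})$ converges in law, for the topology of weak convergence. Its limit is the distribution function, given $\mathcal V$, of the passage time from $1$ to $0$ for the generator $e^{\mathcal V}\partial_x(x^{1/2}e^{-\mathcal V}\partial_x)$. This limit is not deterministic.*

*Proof.* In (a), the means and variances of $\eta_k$ are summable, so $V_k$ converges almost surely. We set $\mathcal V=0$ and $c=0$.

In (b), $x_k-\sigma^2\log k$ and $\mathbb EV_k-\frac12(\sigma_\delta^2-\sigma_\varepsilon^2)\log k$ both converge. By Lemma 1, $V_{\lfloor rx\rfloor}-V_r$ converges in law to $\mathcal V(x)$, locally uniformly on $(0,\infty)$. We set $c=\frac18$, which exceeds $\frac12|\sigma_\delta^2-\sigma_\varepsilon^2|$.

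In both parts $\sum R_k=\infty$. Since Brownian motion grows sublinearly, we also have

$$|V_k-V_r|\le C_r+c\log(r/k)\qquad(k\le r),\tag{3.1}$$

where $C_r$ is bounded in (a) and tight in (b). For (b), we pass to a subsequence and use Skorokhod's representation. We may then assume that the convergence is almost sure and that $C_r$ is bounded.

Let $\ell$ be the total local time of an auxiliary Brownian motion started at $1$ and stopped at $0$, normalised by $\mathsf E\ell(y)=\min(y,1)$. It is continuous with compact support. The chain is a time change of Brownian motion [17], so $T_r$ has the law of $y_r\sum_lQ_l\,\ell(y_l/y_r)$.

By (3.1) and dominated convergence,

$$r^{p-1}Q_r\,y_{\lfloor rx\rfloor}\to S(x):=\int_0^xu^{-p}e^{\mathcal V(u)}du,$$

and $S(\infty)=\infty$. Also by (3.1), the sites $l\le\omega r$ contribute at most $C\omega^{2-p-2c}$ to $r^{p-2}\mathsf ET_r$. Taking Riemann sums over the other sites and then letting $\omega\to0$ gives

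$$r^{p-2}T_r\Rightarrow S(1)\int_0^\infty e^{-\mathcal V(x)}\,\ell\big(S(x)/S(1)\big)\,dx.$$

This is the passage time from $1$ to $0$ for the generator $e^{\mathcal V}\partial_x(x^pe^{-\mathcal V}\partial_x)$.

When $\mathcal V=0$, the change of variable $x\mapsto2x^{1-p/2}/(2-p)$ gives a Bessel process of dimension $2/(2-p)$, run at twice the standard speed. By the classical formula for its hitting time of zero, the passage time is $(2-p)^{-2}$ divided by a gamma variable of shape $(1-p)/(2-p)$. This proves (a).

In (b) the limiting Laplace transform at $s=1$ is almost surely positive. By Lemma 2 and (2.6), it is at most

$$\Big(1+\iint_{1/2<u<v<1}u^{-1/2}e^{\mathcal V(u)-\mathcal V(v)}du\,dv\Big)^{-1}.$$

This bound is arbitrarily small with positive probability, so the transform is not constant. ∎

### 3.3 Case V with $p<1/2$ and unequal variances

This range includes diffusion-limited growth in three dimensions ($p=1/3$). The noise is centred, but the curvature of the logarithm gives $V$ a drift of order $r^{-2p}$. The local variance has the same order, so neither can be neglected.

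**Theorem 3.** *Let $0<p<\frac12$ and $\sigma_\delta\ne\sigma_\varepsilon$, and define $\kappa$ by (1.1). The system tends to equilibrium if $\sigma_\delta>\sigma_\varepsilon$, and to a state of positive flux if $\sigma_\delta<\sigma_\varepsilon$.*

*(a) Suppose $\kappa<1$, and put*

$$z=3p+\frac{1-2p}\kappa,\qquad A=\frac{2^{2\kappa-1}\sigma^{2-4\kappa}}{\Gamma(\kappa)^2}.$$

*Let $\Pi=\{(\xi_i,\tau_i)\}$ be a Poisson process on $(0,\infty)^2$ of intensity $A\,\xi^{\kappa z-1}\,\kappa\tau^{-1-\kappa}\,d\xi\,d\tau$. Let $\mathbf e_i$ be independent unit exponentials. Then, in the sense of finite-dimensional distributions in $\xi>0$,*

$$\psi_{\lfloor\xi t^{1/z}\rfloor}(t)\Rightarrow\Psi(\xi):=\mathsf P\Big(\sum_{\xi_i\le\xi}\tau_i\mathbf e_i\le1\;\Big|\;\Pi\Big).\tag{3.2}$$

*The mean $\mathbb E\Psi(\xi)$ is the value at $1$ of the stable distribution function with Laplace transform $\exp\big(-\frac{\pi A}{z\sin\pi\kappa}\,\xi^{\kappa z}s^\kappa\big)$.*

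*(b) Suppose $\kappa=1$, so that only one of the two rates is noisy. Then, in probability, the front is sharp at*

$$r_*(t)=\Big(\frac{(1+p)^2\sigma^2}{2(1-2p)}\,\frac t{\log t}\Big)^{1/(1+p)}.$$

*Proof.* The final state is given by (2.2). Define $n$ by $t=n^z$ in (a), and by $t=n^{1+p}\log n$ in (b). In both cases

$$\bar\lambda:=n^{3p}/t=n^{-(1-2p)/\kappa+o(1)}.$$

Fix $\xi,s>0$ and put $r=\lfloor\xi n\rfloor$. We evaluate $\Phi_r(s/t)$ in five steps.

**Step 1: comparison with the continuum gas.** Assign to the points $k+\frac12$ and $k+1$ the first and second halves of the cell $[x_k,x_{k+1}]$. This assignment preserves order. A rod whose two indices are $i\le i'$ has weight $e^{U_i-U_{i'}}/a_k$, with $k\in\{i,i'\}$.

Fix $\kappa'<\kappa$ and put $B'(x)=W(x)+\kappa'x/2$. We have

$$\mathbb E(U_{k+1}-U_k)=\tfrac\kappa2\Delta_k\big(1+O(k^{-p})\big),\qquad 1/k=o(\Delta_k).$$

It follows that

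$$3p\log(i'/i)-\mathbb E(U_{i'}-U_i)\le C-\tfrac{\kappa'}2(x_{i'}-x_i).$$

Also $1/(a_k\Delta_i\Delta_{i'})\le C(i')^{3p}$, and the oscillation of $W$ on the $k$th cell tends to zero almost surely. Lemma 1 therefore gives, almost surely and for every rod,

$$w\le Ci^{3p}\iint e^{B'(u)-B'(v)}\,du\,dv,\tag{3.3}$$

where $u$ and $v$ range over the half-cells of its two ends. We can thus bound discrete weights by (2.7) and (2.8), with any $\theta<\kappa$, by choosing $\kappa'\in(\theta,\kappa)$.

**Step 2: independent blocks.** Fix $0<\omega<\frac14\min(p,1-2p)$ and put $L=n^\omega$. Choose deterministic sites $k_0=\lceil n^{1-\omega}\rceil<k_1<\cdots$ with

$$L_j:=x_{k_{j+1}}-x_{k_j}\in[L,L+1].$$

There are $O(n^{1-2p-\omega})$ blocks $I_j=(k_j,k_{j+1}]$ below $r$.

Consider the four quantities in the table. By (3.3), each is at most an almost surely finite constant times a variable whose $\theta$th moment has the order shown.

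| Quantity | Order of the $\theta$th moment |
|---|---|
| $t^{-1}(X_r+\sum_jX_{k_j})$ | $n^{1-2p-\omega}\bar\lambda^\theta$ |
| $t^{-2}\sum_je_2(I_j)$ | $n^{1-2p-\omega}L^2\bar\lambda^{2\theta}$ |
| $t^{-1}\Lambda(1,k_0)$ | $n^{(1-\omega)(1-2p)}\bar\lambda^\theta$ |
| $t^{-1}\Lambda(k,k')$, for given $k\le r$ and $x_{k'}-x_k\le L+1$ | $L\bar\lambda^\theta$ |

For $\theta$ close to $\kappa$, all four orders tend to zero. The third line disposes of the initial segment, and the fourth of the last, incomplete block.

When $g<0$ we must also check that the factors $\Omega$ in Lemma 2, evaluated at $s/t$, tend to $1$. For $\Omega_1$ this is dominated convergence. For $\Omega_r$, choose $r'$ with $x_{r'}-x_r\in[L,L+1]$. Then

$$\Omega_r\ge(1-\rho_{r'}/\rho_r)\,e^{-s\Lambda(r,r')/t},\qquad \rho_{r'}/\rho_r\le a_rQ_r\rho_{r'}.$$

Here $Q_r\rho_{r'}$ is the weight of the rods from $r$ to beyond $r'$. By (3.3) and (2.7) it is smaller than every power of $1/n$, in probability. So $\Omega_r\to1$.

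Lemma 2, (2.5) and (2.6) now give, in probability,

$$-\log\Phi_r(s/t)=\sum_{k_{j+1}\le r}\log\big(1+s\,e_1(I_j)/t\big)+o(1).$$

**Step 3: the weight of a block.** Our choice of $\omega$ ensures that $k_{j+1}/k_j\to1$ and $Lk_j^{-p}\to0$, uniformly in $j$. By Lemma 1, the rods in $I_j$ therefore satisfy, uniformly,

$$w=(1+o(1))\,\sigma^{-4}k_j^{3p}\iint e^{B(u)-B(v)}\,du\,dv,$$

where the integral is now over the two full cells.

These products of cells tile the triangle $x_{k_j}<u<v<x_{k_{j+1}}$, apart from a discrepancy on the diagonal squares. The square at $k$ has weight $O(k^{-p})$, and these weights sum to $O(n^{1-p})=o(t)$.

Let $\zeta_j$ be the continuum one-rod weight of $[x_{k_j},x_{k_{j+1}}]$, and put $\lambda_j=\sigma^{-4}k_j^{3p}/t$. We have shown that, in probability,

$$-\log\Phi_r(s/t)=(1+o(1))\sum_{k_{j+1}\le r}\log(1+s\lambda_j\zeta_j)+o(1).\tag{3.4}$$

The $\zeta_j$ are independent. The pairs $(\lambda_j,L_j)$ satisfy the hypothesis of Lemma 3, uniformly in $j$.

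**Step 4: proof of (a).** Since $\kappa z=1-2p+3p\kappa$, Lemma 3(ii) gives

$$\sum_{k_{j+1}\le r}\mathbb P(\lambda_j\zeta_j>\tau)\sim K_\kappa\tau^{-\kappa}\int_0^{\xi n}\sigma^2k^{-2p}\Big(\frac{k^{3p}}{\sigma^4t}\Big)^\kappa dk=\frac{A\,\xi^{\kappa z}}{\kappa z}\,\tau^{-\kappa}.$$

Each summand tends to zero uniformly. By the Poisson limit theorem for independent rare events, the points $(k_j/n,\lambda_j\zeta_j)$ converge to $\Pi$.

The terms of (3.4) with $\lambda_j\zeta_j\le\tau$ have total mean at most $C\tau^{1-\kappa}$ in the limit, again by Lemma 3(ii). Letting $\tau\to0$, we obtain

$$\Phi_{\lfloor\xi n\rfloor}(s/t)\Rightarrow\prod_{\xi_i\le\xi}(1+s\tau_i)^{-1},$$

jointly for any finite collection of $\xi$ and $s$.

The right side is the Laplace transform of $\sum_{\xi_i\le\xi}\tau_i\mathbf e_i$ given $\Pi$, and this law has no atoms. Skorokhod's representation over rational $s$, followed by the continuity theorem, yields (3.2). The mean follows from the exponential formula for $\Pi$ and the identity

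$$\int_0^\infty\frac{s\tau}{1+s\tau}\,\kappa\tau^{-1-\kappa}d\tau=\frac{\pi\kappa\,s^\kappa}{\sin\pi\kappa}.$$

**Step 5: proof of (b).** By Lemma 3(i), the mean of the sum in (3.4) is asymptotic to

$$\frac{2s}{\sigma^2t}\int_0^{\xi n}k^p\log\frac t{k^{3p}}\,dk\longrightarrow c_0\,\xi^{1+p}s,\qquad c_0=\frac{2(1-2p)}{(1+p)\sigma^2}.$$

This limit is linear in $s$. So $\sum_j\mathbb E\chi(s\lambda_j\zeta_j)\to0$ for the function $\chi(y)=2\log(1+y)-\log(1+2y)$.

Now $\chi(y)$ is comparable to $y^2$ for $y\le1$ and to $\log(1+y)$ for $y>1$. Hence the terms of (3.4) with $s\lambda_j\zeta_j\le1$ have vanishing total variance, and the others have vanishing total mean. Thus $\Phi_r(s/t)\to e^{-c_0\xi^{1+p}s}$ in probability.

It follows that $T_r/t$ concentrates at $c_0\xi^{1+p}$. The front is sharp at $nc_0^{-1/(1+p)}$, which is asymptotic to $r_*(t)$. ∎

### 3.4 Logarithmic classes in Cases II, V and VII–IX

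When the drift decays faster than the local variance, the traps deepen as a power of the cluster size. This happens in Case V with $p<\frac12$ and equal variances. It also happens in Cases II and VII–IX when $\mathbb E\eta^0=0$, and in particular when $\delta$ and $\varepsilon$ have the same law.

**Theorem 4.** *Suppose that $\beta<\frac12$ and $\alpha>2\beta$.*

*(a) If $\mu:=1+2\beta-2\alpha>0$, then almost surely the front is sharp at*

$$r_*(t)=\Big(\frac{2|g|(\alpha-2\beta)}{\mu\sigma^2}\,\frac{\log t}{\log\log t}\Big)^{1/(\alpha-2\beta)}.$$

*(b) If $\mu\le0$, put $Z(x)=W(x)+c\sqrt x$, where $c=0$ for $\mu<0$ and $c=2g/(\sigma\sqrt{1-2\beta})$ for $\mu=0$. Let $d$ be the first time at which $Z$ is one unit below its running maximum. Let $M$ be the location of its maximum on $[0,d]$. Then*

$$\psi_{\lfloor\xi(\log t)^{2/(1-2\beta)}\rfloor}(t)\Rightarrow\mathbf 1\Big\{\frac{\sigma^2\xi^{1-2\beta}}{1-2\beta}<M\Big\}.$$

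*Proof of (a).* Define

$$H_r=\max_{k\le l\le r}(U_k-U_l),\qquad \kappa_r=\frac{2|g|}{\sigma^2}r^{2\beta-\alpha},\qquad H(r)=\frac{\mu\log r}{\kappa_r}.$$

We claim that $H_r\sim H(r)$ almost surely. By Lemma 1 we may replace $U_k$ by $\mathbb EU_k+W(x_k)$. Its drift per unit of $x$ at site $k$ is asymptotic to $\kappa_k/2$, and $x_r\kappa_r^2$ is of order $r^\mu$. Fix a small $\omega>0$.

For the upper bound, the drift up to site $r$ is at least $(1-\omega)\kappa_r/2$, except at boundedly many sites. Place $O(r^\mu)$ grid points in $[0,x_r]$ with spacing $\kappa_r^{-2}$. A Brownian motion with this drift, started from a grid point, ever falls by $(1+3\omega)H(r)$ with probability

$$r^{-\mu(1-\omega)(1+3\omega)}\le r^{-\mu(1+\omega)}.$$

Its oscillation between neighbouring grid points exceeds $\omega H(r)$ with probability $e^{-c'\log^2r}$ at most. The Borel–Cantelli lemma along geometric sequences, with the monotonicity of $H_r$, gives $\limsup H_r/H(r)\le1$.

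For the lower bound, the drift is at most $(1+\omega)\kappa_r/2$ on a fixed final fraction of $[1,r]$. That fraction contains $r^{\mu+o(1)}$ disjoint windows of $x$-length $(2+o(1))H(r)/\kappa_r$. Across each, independently, $W$ falls by $2(1-\omega)H(r)$ with probability $r^{-\mu(1-\omega)^2+o(1)}$. Then $U$ falls by at least $(1-3\omega-o(1))H(r)$. The probability that no window succeeds is summable in $r$, and the claim follows.

By (2.3) and the claim,

$$\log\max_{l\le r}G_l\sim\log\sum_{l\le r}G_l\sim H(r).$$

When $g<0$ we use (2.2) here to discard the terms $k>(1+\omega)r$ of (2.3). For either sign of $g$, (2.2) also gives $\log y_r\sim U_r$, so $y_r/y_{\lfloor(1+\omega)r\rfloor}\to0$. The bounds (2.4) now show that the front is sharp at the solution of $H(r)=\log t$. This solution is asymptotic to $r_*(t)$.

*Proof of (b).* The system tends to equilibrium. By Lemma 1, $V_k/\log t$, viewed as a function of $x_k/\log^2t$, converges in law to $Z$, locally uniformly. By Skorokhod's representation we take this convergence to be almost sure.

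On compact subsets of $(0,\infty)$, the increments of $Z$ have a law equivalent to Wiener measure. Also $Z$ takes positive values immediately. So, almost surely, $M$ is positive and unique, and it differs from any prescribed point. Moreover, the fall of $Z$ from its maximum exceeds $1$ immediately after $d$.

The sums defining $y_l$ and $G_l$ have only a power of $\log t$ terms. They therefore equal their largest terms up to a factor $t^{o(1)}$.

Suppose that $r$ corresponds to a point below $M$, and let $N$ correspond to $M$. Then $y_r/y_N\to0$. Every fall of $Z$ on $[0,M]$ is at most $1-c'$, for some random $c'>0$. Thus $\sum_{i<N}G_i\le t^{1-c'+o(1)}$, and (2.4) gives $\psi_r(t)\to1$.

Suppose instead that $r$ corresponds to a point above $M$. Let $l$ correspond to a point just after $d$ at which the fall exceeds $1$. Then $G_l/t\to\infty$. Both $y_r$ and $y_l$ contain the terms near $M$, and these dominate $y_l$. Hence $\min(1,y_r/y_l)\to1$, and (2.4) gives $\psi_r(t)\to0$. ∎

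For $c=0$, Lévy's theorem identifies $M$ with the last zero of reflected Brownian motion before it reaches $1$. Its Laplace transform is $\tanh\sqrt{2s}/\sqrt{2s}$ [18]. For $\beta=0$, the constant in (a) is the one found in [13] for the position of a transient walk.

### 3.5 Cases II and VII–IX with non-zero drift

In the remaining systems the rates at large sizes are asymptotically identically distributed, with a net bias. The exponent is that of [3].

**Theorem 5.** *Suppose that $g=\mathbb E\eta^0\ne0$, and put $f(\theta)=\mathbb E\exp(-\theta\operatorname{sgn}(g)\eta^0)$. The equation $f(\kappa_0)=1$ has a unique root in $(0,1]$. Almost surely, $\psi_{\lfloor t^u\rfloor}(t)$ tends to $1$ for $0<u<\kappa_0$ and to $0$ for $u>\kappa_0$.*

*Proof.* The variable $e^{\eta^0}$ is a ratio of independent variables with equal means, so Jensen's inequality gives $f(1)\ge1$. Also $f$ is strictly convex, $f(0)=1$ and $f'(0)<0$. This gives the root.

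The increments $\eta_k$ differ from independent copies of $\eta^0$ by a uniform $o(1)$. For $\theta<\kappa_0$ we have $f(\theta)<1$, so (2.3) gives $\sup_l\mathbb EG_l^\theta<\infty$. By subadditivity and the Borel–Cantelli lemma along powers of two, $\sum_{l\le r}G_l\le r^{1/\kappa_0+o(1)}$.

Conversely, put $v=f'(\kappa_0)>0$. By Cramér's theorem, a window of $j$ distant sites has a fall of at least $(v-\omega)j$ with probability at least $e^{-\kappa_0(v+\omega)j}$, once $j$ is large. Take $j\sim(1-\omega)\log r/(\kappa_0(v+\omega))$. Almost surely, for all large $r$, one of the disjoint windows in $[r/2,r]$ has such a fall. Hence $\max_{l\le r}G_l\ge r^{1/\kappa_0-o(1)}$.

Finally, $y_r/y_{2r}\to0$ by (2.2), and (2.4) completes the proof. ∎

## 4 Discussion

The similarity solution proposed in [1] for Case V is correct for $\frac12<p<1$ and fails for $0<p\le\frac12$. Below the threshold, the exponent in Theorem 3 depends on the ratio of the variances but not on the noise amplitude. Since

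$$z-(2-p)=(1-2p)\Big(\frac1\kappa-2\Big),$$

noise slows the front when $\kappa<\frac12$ and accelerates it when $\kappa>\frac12$.

For example, at $p=\frac13$ the noiseless front grows like $t^{3/5}$. It grows like $(t/\log t)^{3/4}$ if only one rate is noisy, like $t^{1/2}$ if the variances are in the ratio $2:1$, and like $(\log t)^6$ if they are equal.

Cases VII–IX do not form a single diffusive class. For identically distributed perturbations, Theorem 4 gives the scale $(\log t/\log\log t)^{1/|p|}$ in Cases VII and IX when $-\frac12<p<0$. In that range Case IX also keeps a positive flux, rather than tending to equilibrium. Cases II and VIII have the scale $(\log t)^2$, as do Cases VII and IX when $p\le-\frac12$.

The contraction in [1] multiplies rates over blocks of fixed length, so it reproduces $V$ exactly on the coarse mesh. It therefore preserves $\alpha$, $\beta$ and $\kappa$. The information is lost at two later stages. Expanding to first order in the noise removes the second-order drift $g$, and averaging the coefficients removes the traps.

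Heuristically, the disorder becomes important once $x_r$ is of order one, that is, at sizes of order $\sigma^{-2/(1-2p)}$. The noiseless description may thus remain a good approximation over a long intermediate period.

Our results assume bounded independent noise, $p<1$, and no clusters initially. Theorem 5 identifies only the exponent. The constant-density equations, in which the monomer concentration responds to the traps, remain open.
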